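# Unobstructed Lagrangian correspondences without quilts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukaya proved that an unobstructed immersed Lagrangian correspondence transforms unobstructed immersed Lagrangian submanifolds into unobstructed ones, with a bounding cochain that is canonical up to gauge equivalence. We give a shorter proof in the same generality, using only ordinary stable polygons. The main tool is an explicit perturbation that respects both boundary strata and direct products.

## 1 Introduction

This paper gives a short proof of the theorem on which Fukaya's theory of Lagrangian correspondences [F2] is built.

**Situation 1.1.** Let $(X_i,\omega_i)$, $i=1,2$, be closed symplectic manifolds, with oriented real vector bundles $V_i$ on their 3-skeleta. Let $L_1=(\tilde L_1\to X_1)$ and $L_{12}=(\tilde L_{12}\to -X_1\times X_2)$ be closed oriented immersed Lagrangian submanifolds with clean self-intersection. They carry relative spin structures with backgrounds $V_1$ and $\pi_1^*(V_1\oplus TX_1)\oplus\pi_2^*V_2$. Assume that $\tilde L_2=\tilde L_1\times_{X_1}\tilde L_{12}$ is transversal, and that the resulting Lagrangian immersion $L_2$ in $X_2$ has clean self-intersection.

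This includes the case where all these manifolds are spin. We write $\bar L_1$ for $L_1$ regarded as a Lagrangian submanifold of $-X_1$.

**Theorem 1.2** (Fukaya). *In Situation 1.1, $L_2$ has a canonical $V_2$-relative spin structure, and the following hold.*

1. *Bounding cochains $b_1$ of $L_1$ and $b_{12}$ of $L_{12}$ give a bounding cochain $b_2$ of $L_2$.*
2. *The gauge equivalence class of $b_2$ depends only on those of $b_1$ and $b_{12}$. It is independent of the almost complex structures, Kuranishi structures and perturbations.*
3. *There is a filtered $A_\infty$ functor $\mathscr K$ given on Lagrangian submanifolds by $L'\mapsto\bar L_1\times L'$, and $(L_2,b_2)$ represents the module $CF((L_{12},b_{12}),\mathscr K(-))$.*

Items (1) and (2) are [F2, Theorems 1.5 and 6.3]. Item (3) is the representability statement [F2, Theorem 7.3], with the Floer complex of the product in place of the quilted complex. In (3), $L'$ ranges over any finite clean collection containing $L_2$.

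The proof has two steps. In Sections 3 and 4 we perturb the polygons bounded by $L_{12}\sqcup(\bar L_1\times L_2)$ so that

$$\mathfrak m(e^{x\otimes1+1\otimes y})=\mathfrak m(e^x)\otimes1+1\otimes\mathfrak m(e^y),\qquad \text{where }\ \mathfrak m(e^x)=\sum_k\mathfrak m_k(x,\dots,x).\tag{1.1}$$

The intersection of $L_{12}$ with $\bar L_1\times L_2$ contains a copy of $\tilde L_2$. In Sections 5 and 6 we determine $b_2$ by requiring the function $1$ on this copy to extend to a Floer cocycle.

The proof in [F2] builds a tri-module from quilts. That requires a new compactification of the space of discs in the product, its own gluing analysis, and a comparison with the usual compactification [F2, Sections 5, 12 and 14.5]. None of these is needed here.

**Remark 1.3.**

1. Wehrheim and Woodward [WW] treated embedded monotone correspondences. Bottman and Wehrheim [BW] conjectured that figure eight bubbles supply $b_2$. The equation for $b_2$ and the choice of relative spin structure used here are Fukaya's [F2, Section 6]. We solve the equation by obstruction theory in the manner of [GM].
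2. The closest earlier work is Amorim's Künneth theorem [Am], which gives (1.1) for embedded Lagrangian submanifolds. The dimension argument in Proposition 4.2 is his. We need immersed factors, and a perturbation that also covers $L_{12}$, so we prove the formula here. In [F2] the Künneth theorem is deduced from quilts.
3. Section 3 uses Gromov's graph trick [Gr], extra variables for obstruction spaces as in [P], and auxiliary maps to projective space as in [AMS]. Hirschi and Swaminathan [HS] used such maps for products of closed curves. Our occurrences play the role of the quasi-components in [FOOO5].
4. We take as given the foundations of Floer theory in a single symplectic manifold, stated as (G) and (A1)–(A3) below. They are needed to define the terms of the theorem. The references write out most proofs for embedded Lagrangian submanifolds. As in [F2, Section 3], we use them with clean corners; see [FOOO1, Section 7.1.3], [AJ], [O] and [AFOOO].

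## 2 Immersed Lagrangian Floer theory: Review

### 2.1 Polygons and gluing

Let $L=(\tilde L\to X)$ have clean self-intersection, and put $\hat L=\tilde L\times_X\tilde L$. A *polygon* $p=(\Sigma,z_0,\dots,z_k,u,\gamma)$ is a stable holomorphic map $u$ from a nodal disc, together with a lift $\gamma$ of its boundary to $\tilde L$. The lift may jump at marked points and boundary nodes. The jumps are called *corners*.

Polygons of area $E$ form a compact space $\mathcal M_{k+1}(L;E)$ with evaluation maps $\mathrm{ev}_i$ to $\hat L$. Let $D_p$ be the linearized Cauchy–Riemann operator on the fixed domain, and $D'_p$ its restriction to sections vanishing at $z_0$.

Near a stable nodal disc, the moduli space $\mathcal D$ of domains has among its coordinates a neck length $S\le\infty$ for each node and an angle for each interior node. A smooth function of these coordinates is *admissible* if all its derivatives are bounded, and each derivative involving the length or angle of a node is $O(e^{-cS})$ for some $c>0$.

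**(G)** ([FOOO4, Theorems 3.13, 6.4 and Chapter 8], [FOOO5].) Let $J_y$ be a smooth family of tame almost complex structures, compatible near $L$. Let $p$ be a $J_0$-holomorphic polygon, with interior marked points added to stabilize its domain. Let $\mathcal E$ be an obstruction space, possibly zero, supported away from the nodes and boundary. Suppose that the linearization of $\bar\partial_{J_y}u$ in $(u,y)$ is onto modulo $\mathcal E$.

Then it remains onto nearby, and the solutions of $\bar\partial_{J_y}u\in\mathcal E$ near $(p,0)$ form a manifold with corners $\mathcal D\times H$, where $H$ is open in the kernel. The evaluation maps, the parameter $y$, and the restriction of $u$ to compact sets away from nodes and corners are admissible. Any components of $y$ and of point values of $u$ that are coordinates on the kernel can serve as coordinates on $H$. The added points are removed by local hypersurface constraints, and coordinate changes are admissible.

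(To reduce to surjectivity in $u$ alone, enlarge $\mathcal E$ and then take the transversal zero set of the added components.)

**Lemma 2.1.** *For a 2-form $\eta$ on $X$ and a 1-form $\vartheta$ on $\tilde L$, the functions $\int_\Sigma u^*\eta$ and $\int_{\partial\Sigma}\gamma^*\vartheta$ on $\mathcal D\times H$ are admissible.*

*Proof.* By (G), only necks and the ends at corners need attention. Write the contribution of a neck as $\int_0^S\varphi\,d\tau$. Insert at the node a constant cylinder or strip with one marked point. This changes neither kernel nor cokernel, so (G) applies with the same coordinates on $H$. Hence $\varphi$ is admissible in the lengths $S'=\tau$ and $S''=S-\tau$ and in the two angles. It depends on the angles only through their sum, and it vanishes at $S'=S''=\infty$.

Put $\varphi'=\varphi|_{S''=\infty}$ and $\varphi''=\varphi|_{S'=\infty}$. These decay exponentially and do not depend on the angles. Moreover $\varphi-\varphi'-\varphi''=O(e^{-c\max(S',S'')})$. Therefore

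$$\int_0^S\varphi\,d\tau=\int_0^\infty\varphi'\,dS'+\int_0^\infty\varphi''\,dS''+O(e^{-c'S}).$$

The same holds after differentiation. A derivative involving another node also gains the decay for that node, by taking the geometric mean of the two bounds. An end is the case where only $\varphi'$ appears. ∎

### 2.2 Orientation

We follow the conventions of [O]. The $\mathbb Z/2$-graded local system $\Theta$ on $\hat L$ is the determinant line of a capping operator at a corner. The boundary condition of the cap carries a spin structure matching those of the two branches. Gluing caps gives

$$\det D'_p\otimes\Theta_{z_1}\otimes\dots\otimes\Theta_{z_k}\cong\Theta_{z_0}.\tag{2.1}$$

Here the capped disc is oriented by trivializing its boundary condition according to the relative spin structure, pinching off a sphere, and using the complex orientation [FOOO1, Sections 8.1 and 8.8]. We need three consequences.

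**(O1)** These steps respect direct sums. Thus on a product $\Theta=\Theta_1\boxtimes\Theta_2$, and (2.1) is the graded tensor product of the isomorphisms for the factors.

**(O2)** Changing the relative spin structure of one branch by a class in $H^1(\tilde L;\mathbb Z/2)$ tensors $\Theta$ with the pullback of that class.

**(O3)** Give $\bar L\subset-X$ the background $V\oplus TX$, using the canonical spin structure on $TX|_L=TL\oplus TL$. The reflection $z\mapsto-\bar z$ of the upper half plane carries polygons, caps and perturbations for $L$ to those for $\bar L$.

For a capped disc of Maslov index $\mu$, conjugating the complex orientation gives the sign $(-1)^{\mu/2}$ [FOOO2, Section 4]. The change of background gives the same sign, because the canonical spin structure extends over the disc exactly when $\mu/2$ is even. So (2.1) is preserved. The reflection also reverses translations and the motions of the $k$ inputs, which contributes $(-1)^{k+1}$. Hence $b\mapsto\bar b:=-b$ identifies the bounding cochains of $L$ and $\bar L$, as well as their gauge equivalences.

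### 2.3 The filtered $A_\infty$ algebra

Put $C(L)=\Omega(\hat L;\Theta)$. Let $CF(L)$ consist of the series $\sum T^\lambda x_\lambda$ with $x_\lambda\in C(L)$ and exponents in a discrete submonoid of $\mathbb R_{\ge0}$. Let $CF_+$ denote the series without constant term. For a disjoint union $L'\sqcup L''$ we write $C(L',L'')$ for the summand on $\tilde L'\times_X\tilde L''$.

Fix $0<\delta<1/2$ smaller than the area of every nonconstant polygon. A structure of *order $n$* involves only the pairs $(k,E)$ with $E+k\delta\le n$. The following facts are from [FOOO3, Chapters 9, 17, 21, 22] and [F1, Section 8].

**(A1)** Let $J_t$ depend on $t$ in a cube $B$. Suppose that the moduli spaces of order $n$ have admissible Kuranishi structures and CF-perturbations that restrict to fiber products on the boundary strata. Suppose that the perturbations are transversal and that $(\mathrm{ev}_0,t)$ is a submersion on every stratum of their zero sets. Then pullback and integration along $(\mathrm{ev}_0,t)$ define a filtered $A_\infty$ structure $\mathfrak m_k=\sum T^E\mathfrak m_{k,E}$ of order $n$ on $\Omega(B\times\hat L;\Theta)$, with $\mathfrak m_{1,0}=d$.

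We call these data a *choice* if $B$ is a point, and a *family* otherwise. Given the Kuranishi structures, CF-perturbations extend from $\partial B$ to $B$ after thickening and adding collars.

**(A2)** For $B=[0,1]$ the structure is a *pseudo-isotopy* $(\mathfrak m^t,\mathfrak c^t)$. The associated coderivations satisfy $\partial_t\hat{\mathfrak m}^t=[\hat{\mathfrak m}^t,\hat{\mathfrak c}^t]$. Take choices $\Xi_n$ of order $n$, and families of order $n$ joining $\Xi_n$ to $\Xi_{n+1}$. Extend each $\mathfrak c^t$ by zero to higher orders, and use this equation to transport the structure of $\Xi_n$ back to $\Xi_1$. The limit as $n\to\infty$ is the algebra $CF(L)$.

A *bounding cochain* is an odd $b\in CF_+(L)$ with $\mathfrak m(e^b)=0$. Two are *gauge equivalent* if they are the end values of a bounding cochain of the constant pseudo-isotopy.

**(A3)** Suppose that the systems of Kuranishi structures under consideration always extend from the boundary of a cube to the cube. Then any two limits are homotopy equivalent, canonically up to homotopy. Two bounding cochains correspond up to gauge equivalence modulo $T^N$ exactly when they are the end values of a bounding cochain modulo $T^N$ of a connecting pseudo-isotopy. For the latter one may take any family joining the two $n$-th choices, with $n$ large, concatenated with the pseudo-isotopies in (A2).

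Independence in Theorem 1.2 (2) refers to these canonical equivalences.

## 3 An explicit perturbation

### 3.1 Frames and observables

The *exit* of an irreducible component $C$ of $\Sigma$ is $z_0$ if $z_0\in C$, and otherwise the node leading to $z_0$. Let $D'_C$ be the linearized operator on sections over $C$ vanishing at the exit. We call $C$ *trivial* if $u|_C$ is constant and $C$ has at most one corner besides its exit.

**Definition 3.1.** A *frame* on $C$ is a biholomorphism $\zeta$ from $C$ onto $\mathbb P^1$, or onto a closed round disc in $\mathbb P^1$, sending the exit to $\infty$.

The four-dimensional real Lie group $\mathrm{Aff}(\mathbb C)$ acts simply transitively on the frames of $C$. Extend $\zeta$ to a holomorphic map of degree one on the double of $\Sigma$, and put

$$\hat\zeta(z)=(\zeta(z),\zeta(\bar z))\in Q:=\mathbb P^1\times-\mathbb P^1.$$

This map is holomorphic on $\Sigma$, has boundary on the diagonal $\Delta$, and is constant on every component other than $C$. Conversely, a holomorphic map $(\Sigma,\partial\Sigma)\to(Q,\Delta)$ in this class with $z_0\mapsto(\infty,\infty)$ gives a degree one map on the double. It therefore comes from a frame unless its first coordinate is constant.

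An *observable* is a function of framed polygons of one of the forms

$$\int_\Sigma f(u)\,\zeta^*\eta,\qquad\int_{\partial\Sigma}g(\gamma)\,\zeta^*\vartheta.\tag{3.1}$$

Here $f\in C^\infty(X)$, $g\in C^\infty(\tilde L)$, and $\eta,\vartheta$ are compactly supported forms on $\mathbb C$. An observable depends only on the framed component. Its derivative along $\mathrm{Aff}(\mathbb C)$ is again an observable, obtained by taking the Lie derivative of $\eta$ or $\vartheta$.

### 3.2 Patterns

**Definition 3.2.** A *pattern* consists of four observables $\Phi$, a point $a\in\mathbb R^4$, and a linear map $\lambda$ from a finite-dimensional space $W$ to the compactly supported sections of $\mathrm{Hom}(TQ,TX)$ over $X\times(Q\setminus\Delta)$. We take $\dim W$ even and $\ker\lambda\ne0$.

Let $j$ be the Jacobian determinant of $\Phi$ along a fixed basis of the Lie algebra of $\mathrm{Aff}(\mathbb C)$. An *occurrence* of the pattern in a polygon is a frame with $\Phi=a$ and $|j|\ge1$. It is *active* if $|j|>2$. The *forms of the occurrence* are the $(0,1)$-parts of $\lambda(e)(u,\hat\zeta)\circ d\hat\zeta$, for $e\in W$. We denote them by $\lambda_\zeta(e)$.

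**Lemma 3.3.**

1. *A trivial component $C$ carries no occurrence, and $D'_C$ is onto.*
2. *For a frame on a nontrivial component $C$, there is a pattern of which it is an active occurrence whose forms span $\operatorname{coker}D'_C$. Any observable with nonzero differential at this frame can be taken as the first entry of $\Phi$.*

*Proof.* (1) The automorphisms of $C$ preserving the exit, $u$ and $\gamma$ form a group of positive dimension. So $j=0$ for every pattern. The operator is $\bar\partial$ on a trivial bundle over a sphere, or over a disc or strip with constant boundary conditions. It is onto, and its kernel consists of constants, which take all allowed values at the exit.

(2) Suppose that an affine vector field $v\ne0$ annihilates all observables. Integration by parts in the first type gives $du(v)=0$. Since $u$ is holomorphic, $u|_C$ is constant, and so $\gamma$ is locally constant. For $\vartheta=dh$, the second type becomes

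$$\sum_{z}h(\zeta(z))\,\bigl(g(\gamma(z^-))-g(\gamma(z^+))\bigr),$$

summed over the corners other than the exit. Thus $v$ vanishes at each of these corners. There are at least two, which contradicts $v\neq0$.

The differentials of observables therefore span the dual of the Lie algebra. Choose $\Phi$ to give a basis, scale it so that $|j|>2$, and let $a$ be its value. The cokernel is finite-dimensional, so it is spanned by smooth forms supported in the interior of $C$ away from the nodes. There $\hat\zeta$ is an embedding into $Q\setminus\Delta$, so these forms extend to give $\lambda$. ∎

Fix a finite list of patterns, and let $I(p)$ be the set of their occurrences in $p$.

**Lemma 3.4.** *The set $I(p)$ is finite. Each of its elements continues uniquely to a nearby frame with $\Phi=a$ on the polygons near $p$. Every occurrence in a polygon sufficiently near $p$ is such a continuation.*

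*Proof.* Observables are continuous under Gromov convergence in $(X\times Q,L\times\Delta)$, by Lemma 2.1. Frames on nearby domains are parametrized by their values at two marked points placed on $C$. Since $j\ne0$, the implicit function theorem gives the unique continuation.

Let $p_n\to p$, and let $\zeta_n$ be occurrences of one pattern in $p_n$. A subsequence of $(p_n,\hat\zeta_n)$ converges to a polygon in $(X\times Q,L\times\Delta)$ with $\Phi=a$ and $|j|\ge1$. Its first $\mathbb P^1$-coordinate is therefore nonconstant, so it is a frame. By Lemma 3.3 (1) the framed component is nontrivial, so it remains stable when the frame is forgotten. Hence the limit is an occurrence in $p$. This proves the last claim. Taking $p_n=p$ shows that the discrete set $I(p)$ is compact. ∎

### 3.3 Kuranishi structure and CF-perturbation

**Definition 3.5.** A polygon $p$ is *regular* for the list if the forms of its active occurrences span $\operatorname{coker}D'_p$, and each nonconstant component carries an active occurrence.

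Put $W_p=\bigoplus_{o\in I(p)}W_o$, where $W_o$ is the space of the pattern of $o$. Let $U_p$ consist of the objects $(\Sigma,\vec z,u,\gamma)$ near $p$, with frames $\zeta_o$ near the occurrences and with small $e=(e_o)\in W_p$, such that

$$\bar\partial_Ju=\sum_{o\in I(p)}\lambda_{\zeta_o}(e_o),\qquad\Phi_o(u,\gamma,\zeta_o)=a_o.\tag{3.2}$$

**Lemma 3.6.** *Let $p$ be regular. Then $U_p$ is a manifold with corners on which $e$, the evaluation maps and all observables are admissible. The map $(\mathrm{ev}_0,(e_o)_{o\ \mathrm{inactive}})$ is a submersion on every nodal stratum. The polygons near $p$ are regular.*

*Proof.* On $X\times Q^{I(p)}$ define

$$\hat J_e(v,(\xi_o))=\Bigl(Jv-2J\sum_o\lambda_o(e_o)^{0,1}\xi_o,\ (J_Q\xi_o)\Bigr).$$

This is an almost complex structure. It is tame for small $e$, and it equals the product structure near $L\times\Delta^{I(p)}$. A map $(u,(\hat\zeta_o))$ is $\hat J_e$-holomorphic exactly when the $\hat\zeta_o$ are holomorphic and the first equation of (3.2) holds.

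At $e=0$ the linearization is the direct sum of $(\xi,e)\mapsto D_p\xi-\sum\lambda_{\zeta_o}(e_o)$ and the operators of the frames. Each of the latter is $\bar\partial$ on $\zeta_o^*T\mathbb P^1$ over the double, and is onto on sections vanishing at $z_0$. By regularity, the whole linearization is thus onto using only the active $e_o$ and sections vanishing at $z_0$.

Apply (G) with $\mathcal E=0$. The conditions $\zeta_o(z_0)=\infty$ are transversal. So are the conditions $\Phi_o=a_o$, because at $e=0$ each frame can be moved by $\mathrm{Aff}(\mathbb C)$ without changing anything else. Together with Lemma 2.1 this gives the first two claims. For the last, use the active occurrences alone. Surjectivity persists by (G), and active occurrences persist by Lemma 3.4. ∎

To span $\operatorname{coker}D'_p$ it suffices to span each $\operatorname{coker}D'_C$, since one can solve component by component, starting from $z_0$. By Lemma 3.3, finitely many patterns make any given polygon regular. Adding patterns preserves regularity. So by compactness a finite list makes all polygons of order $n$ regular. We call such a list *sufficient*.

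Fix a smooth function $\chi$ that vanishes on $[-2,2]$ and is positive elsewhere. On the space $W$ of each pattern fix a compactly supported nonnegative volume form of integral one.

**Proposition 3.7.** *For a sufficient list, the charts $(U_p,W_p,\mathrm{Aut}(p),e)$ and the perturbations*

$$\mathfrak s^\varepsilon_p=\bigl(e_o-\varepsilon\chi(j_o)w_o\bigr)_{o\in I(p)},\qquad w\in W_p,\tag{3.3}$$

*with the product volume form on $W_p$, form a choice in the sense of (A1).*

*Proof.* *Charts.* The group $\mathrm{Aut}(p)$ permutes the occurrences, and so acts on $U_p$ and $W_p$. The action is effective, since every nonconstant component is framed and $\ker\lambda\ne0$. It preserves (3.3) and the volume form. By Lemma 3.4, $\{e=0\}/\mathrm{Aut}(p)$ is a neighborhood of $p$. The variations of the frames cancel against the constraints $\Phi_o=a_o$, so the chart has the usual virtual tangent space and orientation.

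*Coordinate changes.* For $q$ in this neighborhood, Lemma 3.4 gives $I(q)\subset I(p)$. On $U_q$ near $q$, the equations $\Phi_o=a_o$ determine the missing frames. This identifies $U_q$ locally with

$$\{e_o=0\text{ for }o\notin I(q)\}\subset U_p,$$

which is cut out transversally because $q$ is regular. These identifications are admissible by (G), and they satisfy the cocycle condition by uniqueness of the frames. For $o\notin I(q)$ we have $|j_o|<1$ near $q$. Hence $\mathfrak s_p^\varepsilon$ restricts to $\mathfrak s_q^\varepsilon$, with additional parameters $w_o$ that have no effect and integrate to one. This is the compatibility required of a CF-perturbation.

*Boundary strata.* Split $p$ at any set of boundary nodes. Then $I(p)$ is the disjoint union of the sets for the pieces, and each frame is constant on the other pieces. So (3.2), (3.3) and the volume form restrict to fiber products.

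*Transversality.* For active $o$, varying $w_o$ covers the $o$-th component of (3.3). For small $\varepsilon$, the remaining components together with $\mathrm{ev}_0$ are $C^1$-close to the submersion of Lemma 3.6. Thus $(\mathfrak s^\varepsilon_p,\mathrm{ev}_0)$ is a submersion on every stratum. ∎

For a family over $B$, give each pattern a smooth weight $\rho(t)\ge0$ and multiply $\chi(j_o)$ by it. Count its occurrences only for $t\in\operatorname{supp}\rho$, and call them active only if also $\rho(t)>0$. Since $\operatorname{supp}\rho$ is closed and surjectivity holds for each fixed $t$, the proofs above apply unchanged.

**Lemma 3.8.** *The algebras obtained from sufficient lists are canonically homotopy equivalent, in the sense of (A3), to one another and to those obtained from the usual obstruction bundle data [FOOO5].*

*Proof.* Allow on the right of (3.2) further summands from usual obstruction spaces, recorded as further components of $e$. Then (G), with $\mathcal E\ne0$, still gives charts, and the arguments for coordinate changes and boundary strata are the same. Over a cube, let each summand be present on a closed subset of parameters. This class contains both kinds of Kuranishi structures.

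Given such a system over $\partial B$, extend it over a closed collar. Add patterns that make all polygons regular over the closure of the complement of the collar, with weights supported in the interior of $B$. This extends the system to $B$, so (A3) applies. ∎

## 4 The product formula

### 4.1 Split choices

Let $K$ be a $V_2$-relatively spin immersed Lagrangian submanifold of $X_2$. Put

$$P=\bar L_1\times K,\qquad M=L_{12}\sqcup P,$$

and assume that $K$ and $M$ have clean self-intersection. We use the almost complex structure $-J_1\oplus J_2$.

A pattern for $\bar L_1$ or $K$ gives a pattern for $M$. To obtain it, pull back $f$, $g$ and $\lambda$ by the projection, extend $g$ by zero on $\tilde L_{12}$, and let $\lambda$ take values in the corresponding summand of the tangent bundle.

Call a pattern for $M$ *anchored* if its first observable is a boundary integral with $g$ supported on $\tilde L_{12}$. Such a pattern has $j=0$ on polygons bounded by $P$, so it never occurs in them.

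A *split choice* consists of lists $\mathcal A_1$ for $\bar L_1$, $\mathcal A_2$ for $K$, and an anchored list $\mathcal A_{12}$, such that $\mathcal A_1$, $\mathcal A_2$ and $\mathcal A_1\sqcup\mathcal A_2\sqcup\mathcal A_{12}$ are sufficient for $\bar L_1$, $K$ and $M$ respectively. We use the same small $\varepsilon$ for all three. Split families are defined likewise.

**Lemma 4.1.** *Split choices exist to every order, and any two are joined by a split family.*

*Proof.* By openness and compactness it suffices to make one polygon regular. For $\bar L_1$ and $K$ this was done above. Let $C$ be a component of a polygon bounded by $M$.

Suppose that $C$ is a sphere or has all its boundary on $P$. Then $D'_C$ is the direct sum of the operators of the two projections. Apply Lemma 3.3 to each projection, and add the resulting patterns to $\mathcal A_1$ and $\mathcal A_2$.

Suppose that $C$ is nontrivial and has a boundary arc on $L_{12}$. Let $g$ be the characteristic function of $\tilde L_{12}$. Choose $\vartheta$ supported near an interior point of the image of this arc, so that its integral has nonzero derivative under a normal translation. Lemma 3.3 then gives an anchored pattern.

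To join two choices, take a path $(J_{1,t},J_{2,t})$ that is constant near its ends. Give the original patterns weights equal to one near their respective ends. Over the remaining compact interval add patterns as above, with weights vanishing near the ends. ∎

### 4.2 The formula

For words $\mathbf x=(x_1,\dots,x_{k_1})$ in $CF(\bar L_1)$ and $\mathbf y=(y_1,\dots,y_{k_2})$ in $CF(K)$, let $\mathrm{sh}(\mathbf x,\mathbf y)$ be the sum of the shuffles of the $x_i\otimes1$ and $1\otimes y_i$. The signs are the Koszul signs for the shifted degrees. Here $1$ is the constant function on the diagonal component.

**Proposition 4.2.** *For a split choice or family, and for a limit formed from these as in (A2),*

$$\mathfrak m(\mathrm{sh}(\mathbf x,\mathbf y))=\delta_{k_2,0}\,\mathfrak m(\mathbf x)\otimes1+\delta_{k_1,0}\,1\otimes\mathfrak m(\mathbf y).\tag{4.1}$$

*In particular, (1.1) holds for odd $x,y\in CF_+$.*

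*Proof.* On polygons bounded by $P$, only $\mathcal A_1$ and $\mathcal A_2$ occur. So (3.2) and (3.3) separate into equations for $u_1$ with its frames and equations for $u_2$ with its frames. Fix the areas $E_i$ of $u_i$. There are three cases.

*Case 1: $(E_2,k_2)=(0,0)$, or symmetrically $(E_1,k_1)=(0,0)$.* The claim for $\mathfrak m_{1,0}=d$ is clear. In the remaining operations $u_2$ and $\gamma_2$ are constant, and $\mathcal A_2$ does not occur. The moduli space, with its charts and perturbation, is the product of $\mathcal M_{k_1+1}(\bar L_1;E_1)$ with $\tilde K$. By (O1) its contribution is $\mathfrak m_{k_1,E_1}(\mathbf x)\otimes1$.

*Case 2: $(E_1,k_1)=(E_2,k_2)=(0,1)$.* Both projections are trivial, so these constant triangles are unperturbed. By (O1),

$$\mathfrak m_{2,0}(x\otimes1,1\otimes y)=(-1)^{|x|}x\otimes y,\qquad\mathfrak m_{2,0}(1\otimes y,x\otimes1)=(-1)^{|y|+|x||y|}x\otimes y.$$

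The second shuffle has sign $(-1)^{(|x|+1)(|y|+1)}$, so the two terms cancel.

*Case 3: all other cases.* By symmetry, assume that $E_1>0$ or $k_1\ge2$, and that $(E_2,k_2)\ne(0,0)$. We show that each shuffle contributes zero.

In a chart, the nodal strata have measure zero in $(\mathfrak s_p^\varepsilon)^{-1}(0)$. Off these strata, identify the domain with the upper half plane, with $z_0=\infty$. Translate $u_2$, $\gamma_2$, their frames, and the $k_2$ points carrying the $1\otimes y_i$ in the real direction. Keep everything else fixed, including $e$ and $w$. This preserves the boundary conditions, because each $\gamma_i$ has corners only at its own inputs and at $z_0$. It preserves (3.2) and (3.3) because they separate. We obtain a vector field $v$ on the zero set.

This vector field is nowhere zero. Indeed, no nonzero real affine vector field fixes two points or annihilates a map of positive area. So a reparametrization fixing the first factor is zero. Translation does move the second factor, which has a marked point or positive area.

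The flow preserves $\mathrm{ev}_0$, $w$, and the point of $\hat L_1$ or $\hat K$ at which each input is evaluated. After pairing the output with a test form, the integrand is therefore a top-degree form annihilated by contraction with $v$. It vanishes pointwise. This proves (4.1) for choices and, since the flow fixes $t$, for families.

Finally we pass to the limit. The map $\mathrm{sh}$ is a coalgebra homomorphism, so (4.1) is equivalent to

$$\hat{\mathfrak m}\circ\mathrm{sh}=\mathrm{sh}\circ(\hat{\mathfrak m}\otimes\mathrm{id}+\mathrm{id}\otimes\hat{\mathfrak m}).$$

For a split family the same identity holds for $\hat{\mathfrak c}^t$. It is homogeneous in area and number of inputs, so it survives extension by zero. The difference of the two sides for $\hat{\mathfrak m}^t$ then satisfies a homogeneous linear differential equation. Hence transport in (A2) preserves (4.1). ∎

## 5 Construction of the bounding cochain

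### 5.1 The cyclic element

Let $K$ be the disjoint union of a finite clean collection containing $L_2$. For Theorem 1.2 (1) and (2), $K=L_2$ suffices. We have

$$R:=\tilde L_{12}\times_{X_1\times X_2}(\tilde L_1\times\tilde K)=\tilde L_2\times_{X_2}\tilde K.\tag{5.1}$$

The same identity holds for tangent spaces, by transversality. So $M$ has clean self-intersection. The diagonal $\tilde L_2$ is open and closed in $R$.

The isomorphism $T\tilde L_2\oplus TX_1\cong T\tilde L_1\oplus T\tilde L_{12}$ shows that $\tilde L_2$ is orientable and that $w_2(\tilde L_2)$ is the pullback of $w_2(V_2)$. Orient $\tilde L_2$ so that $\Theta$ is even on the diagonal in $R$. Up to an overall sign, this is the fiber product orientation.

By (O2), exactly one $V_2$-relative spin structure makes $\Theta$ trivial on this diagonal. Let $\mathbf 1\in C(L_{12},P)$ be a unit flat section there, extended by zero. The deck transformation of the spin structure on a component of $\tilde L_2$ changes the sign of $\mathbf 1$ on that component. So the pair consisting of the relative spin structure and $\mathbf 1$ is unique up to unique isomorphism.

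From now on the algebras are limits of split choices.

**Lemma 5.1.** *The chain map $\kappa\colon C(L_2,K)\to C(L_{12},P)$, $\kappa(y)=\mathfrak m_{2,0}(\mathbf 1,1\otimes y)$, is a quasi-isomorphism.*

*Proof.* The map is defined by constant triangles whose sides lift to $l$, $(l_1,l_2)$ and $(l_1,l')$, where $l_2=(l_1,l)\in\tilde L_2$ and $(l_2,l')\in\tilde L_2\times_{X_2}\tilde K$. They form a closed manifold, on which $\mathrm{ev}_0$ is the identification (5.1). We claim that they are regular without perturbation.

Let $\ell_1,\ell_2,\ell'$ be the tangent spaces at $l_1,l_2,l'$. The linear boundary conditions are

$$F_0=T_l\tilde L_{12},\qquad F_1=\ell_1\oplus\ell_2,\qquad F_2=\ell_1\oplus\ell'.$$

By the definition of $L_2$, the space $F_0\cap F_1$ projects onto $\ell_2$. Also $F_1\cap F_2\supset\ell_1\oplus0$. Hence $F_1=(F_0\cap F_1)+(F_1\cap F_2)$.

Let $\xi$ be a holomorphic or antiholomorphic triangle in the tangent space whose sides lie in translates of the $F_i$. By Stokes' theorem its area is that of the straight triangle with the same vertices. The edges $v_i\in F_i$ of that triangle sum to zero. Write $v_1=v'+v''$ with $v'\in F_0\cap F_1$ and $v''\in F_1\cap F_2$. Then

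$$\omega(v_0,v_1)=\omega(v_0,v'')=-\omega(v_1+v_2,v'')=0.$$

So $\xi$ is constant.

It follows that the kernel is $F_0\cap F_1\cap F_2\cong\ell_2\cap\ell'$, which $\mathrm{ev}_0$ maps isomorphically to $TR$. An element of the cokernel is an antiholomorphic 1-form that takes values in $F_i$ along the $i$-th side and decays exponentially at the ends. Its primitive is such a $\xi$, so the cokernel is zero. This proves the claim.

Replacing $\varepsilon$ by $t\varepsilon$ in (3.3), for $0\le t\le1$, now gives a cobordism with submersive $\mathrm{ev}_0$. Thus $\kappa$ is chain homotopic to the isomorphism given by (5.1) and (2.1). ∎

### 5.2 Solving the equation

For odd $b\in CF_+(L_2)$ put $a(b)=\bar b_1\otimes1+1\otimes b$. By (O3) and (1.1),

$$\mathfrak m(e^{a(b)})=1\otimes\mathfrak m(e^b).\tag{5.2}$$

We look for such a $b$ and an even $c\in\mathbf 1+CF_+(L_{12},\bar L_1\times L_2)$ with

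$$\mathfrak m(e^b)=0,\qquad\mathfrak m(e^{b_{12}},c,e^{a(b)})=0.\tag{5.3}$$

**Proposition 5.2.**

1. *Equation (5.3) has a solution.*
2. *Consider pseudo-isotopies between two such systems of algebras that satisfy (4.1), with bounding cochains $\bar b_1$, $b_{12}$ over $[0,1]$ modulo $T^N$. Any solutions of (5.3) at the two ends extend to a solution over $[0,1]$ modulo $T^N$.*

*Proof.* By Lemma 5.1, the complex $C(L_2)\oplus C(L_{12},\bar L_1\times L_2)$ with differential

$$\partial(y,z)=(dy,\ dz-(-1)^{|y|}\kappa y)$$

is acyclic. Start with $(b,c)=(0,\mathbf 1)$, and use induction over a discrete monoid containing all the given exponents. Let $r$ be the second expression in (5.3). Suppose that $(\mathfrak m(e^b),r)$ has leading term $T^\lambda(y,z)$. Then $\lambda>0$, because $d\mathbf 1=0$.

The $A_\infty$ relations and (5.2) give

$$\mathfrak m(e^b,\mathfrak m(e^b),e^b)=0,$$

$$\mathfrak m(e^{b_{12}},r,e^{a(b)})=\mathfrak m\bigl(e^{b_{12}},c,e^{a(b)},1\otimes\mathfrak m(e^b),e^{a(b)}\bigr).$$

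The coefficients of $T^\lambda$ read $dy=0$ and $dz=\kappa y$. So $(y,z)$ is a cocycle, and $(y,z)=\partial(y',z')$ with $y'$ odd and $z'$ even. Subtracting $T^\lambda(y',z')$ from $(b,c)$ removes the leading term. The corrections converge $T$-adically, which proves (1).

Over $[0,1]$ the complex is still acyclic, because restriction to an end is a quasi-isomorphism on both summands. Restriction to the two ends is a surjection onto an acyclic complex, so its kernel is acyclic too. Extend the given solutions arbitrarily, keeping their constant terms. The errors then lie in this kernel, and we can take the corrections in it. This proves (2). ∎

Let $b_2$ be the first component of any solution of (5.3). This proves Theorem 1.2 (1). For algebras defined by other choices, transport the bounding cochains using Lemma 3.8.

## 6 Independence of the choices and representability

### 6.1 Independence

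The next lemma lets us check independence at finite order. Its proof uses the familiar description of gauge equivalence by a linear equation.

**Lemma 6.1.** *Fix a discrete monoid of exponents. Two bounding cochains $b,b'$ of $CF(L)$ that are gauge equivalent modulo $T^N$ for every $N$ are gauge equivalent.*

*Proof.* Put $d_{b,b'}x=\mathfrak m(e^b,x,e^{b'})$. For any odd $b,b'\in CF_+$, telescoping gives

$$d_{b,b'}(b-b')=\mathfrak m(e^b)-\mathfrak m(e^{b'}).\tag{6.1}$$

Let $\beta$ be a bounding cochain over $[0,1]$ modulo $T^N$ joining $b$ to $b'$. Then $b-\beta$ is $d_{b,\beta}$-closed and vanishes at $t=0$. The elements vanishing at $t=0$ form an acyclic complex, since its graded pieces are de Rham complexes of $([0,1]\times\hat L,\{0\}\times\hat L)$. Restricting to $t=1$, we see that $b-b'$ is exact in $CF_+$ modulo $T^N$.

These truncated complexes have finite-dimensional cohomology over $\mathbb R$, and the maps between them are surjective. By the Mittag-Leffler condition, $b-b'=d_{b,b'}g$ for some even $g\in CF_+$.

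Now solve $\beta=b-d_{b,\beta}(tg)$ over $[0,1]$ by $T$-adic iteration. The solution is unique, so its end values are $b$ and $b'$. By (6.1) and the $A_\infty$ relation,

$$\mathfrak m(e^\beta)=-d_{b,\beta}^2(tg)=\pm\mathfrak m(e^b,tg,e^\beta,\mathfrak m(e^\beta),e^\beta).$$

Since $g$ has no constant term, comparing leading exponents forces $\mathfrak m(e^\beta)=0$. ∎

*Proof of Theorem 1.2 (2).* Take two limits of split choices, indexed by $i=0,1$. Split choices for $K$ restrict to split choices for $L_2$, so we may take $K=L_2$. Suppose that $\bar b_1^0,b_{12}^0$ correspond to $\bar b_1^1,b_{12}^1$, up to gauge equivalence, under the canonical equivalences. Let $(b_2^i,c^i)$ be any solutions of (5.3).

Fix a path between the two pairs of almost complex structures, and a discrete monoid containing all areas and exponents concerned. Given $N$, choose $n$ so large that structures of order $n$ determine (5.3) modulo $T^N$. Join the two $n$-th choices by a split family, using Lemma 4.1, and concatenate with the pseudo-isotopies from (A2). The result satisfies (4.1).

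By (A3), the $\bar b_1^i$ and $b_{12}^i$ extend over it to bounding cochains modulo $T^N$. By Proposition 5.2 (2), so do the $b_2^i$. Hence $b_2^1$ is gauge equivalent modulo $T^N$ to the image of $b_2^0$ under the canonical equivalence. Since $N$ is arbitrary, Lemma 6.1 completes the proof. ∎

### 6.2 Representability

*Proof of Theorem 1.2 (3).* For a member $L'$ of the collection and a bounding cochain $b'$ of $L'$, put

$$\mathscr K(L',b')=(\bar L_1\times L',\ \bar b_1\otimes1+1\otimes b'),\qquad\mathscr K(y)=1\otimes y.$$

Setting every $x_i$ in (4.1) equal to $\bar b_1$ and summing shows that $\mathscr K$ is a filtered $A_\infty$ functor with no higher terms.

By (5.3), $c$ is a cocycle in $CF((L_{12},b_{12}),\mathscr K(L_2,b_2))$. With operations deformed by the bounding cochains, the $A_\infty$ relations show that

$$(y,y_1,\dots,y_k)\longmapsto\mathfrak m_{k+2}(c,\mathscr Ky,\mathscr Ky_1,\dots,\mathscr Ky_k)$$

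is a module homomorphism $CF((L_2,b_2),-)\to CF((L_{12},b_{12}),\mathscr K(-))$. The constant term of its linear part is $\kappa$. By Lemma 5.1 and the energy filtration, it is a quasi-isomorphism. ∎

## 7 Concluding remarks

The difficulty treated in [F2, Section 12] arises because reparametrizing one factor is not a continuous operation on stable maps to a product. Above, that operation is used only on irreducible domains, to show that an integrand vanishes. The price is that a sphere in $X_2$ may bubble off inside the support of a perturbation of $u_1$. After the graph trick, this is an ordinary node of a holomorphic polygon, and (G) covers it.

We have not treated the bi-functor and composition theorems [F2, Theorems 1.7, 1.8 and 1.10]. Nor have we compared the module in Theorem 1.2 (3), or the class of $b_2$, with those defined by quilts.
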